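\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}
\usepackage{bm}

\begin{document}

\title{Perfect Energy and Spin Diode with Ballistic Forward Transport in a Boundary-Driven Heisenberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a boundary-driven Heisenberg chain of $N$ spins can be a perfect diode for energy and spin. The chain has uniform exchange, a magnetic field on its first spin, and two fully polarizing baths, one along the field and the other tilted by an angle $0<\theta<\pi$. The left contact is weak, and the field is tied to the two contact rates by one condition, which involves neither $N$ nor $\theta$. When the tilted bath acts on the first spin, the energy and spin currents are bounded away from zero uniformly in $N$. When the baths are inverted, they decay as $N^{-4}$ and $N^{-2}$. The energy flows in the same direction in both cases. Hence, at fixed couplings, the rectification factors diverge as $N^{4}$ and $N^{2}$ while the forward currents survive the thermodynamic limit.
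\end{abstract}

\maketitle

A central task of nonequilibrium statistical physics is to find out which transport properties a microscopic model can have. Among them, rectification is of special interest, since the control of energy flows calls for an element that conducts under one bias and insulates under the opposite one \cite{Li}. Quantum spin chains driven at the edges by magnetization baths are a standard testing ground for this question \cite{LPS}.

For such chains, Pereira \cite{Pereira} showed by a symmetry argument that, at zero field, the energy current of an asymmetric $XXZ$ model is unchanged by the inversion of oppositely polarized baths. This is the one-way street, and it turns into rectification when a uniform field is added. The argument holds for all lengths, and it was later extended to other baths \cite{Oliveira}. However, it says nothing about the size of the currents, or even whether they are nonzero. That information came from calculations with three to eight spins \cite{Schuab}.

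Strong rectification was subsequently found in segmented $XXZ$ chains. Balachandran \emph{et al.} \cite{Bala} gave numerical evidence, supported by a magnon picture, for a spin current that is diffusive in one bias and exponentially small in the other; see also Ref.~\cite{Lee}. They called this a perfect diode, meaning that the ratio of the two currents diverges with the length. Lenar\v{c}i\v{c} and Prosen \cite{LP} obtained large ratios in an expansion for strong external fields, under an assumption on the leading-order state. We are not aware of a proof that a boundary-driven spin chain with fixed couplings is a perfect diode.

In the present work we give such a proof, for both energy and spin, in a chain whose forward currents do not decay with the length. Our strategy treats the two biases by different means. In reverse bias the steady state is of a known matrix product form \cite{Prosen11,KPS,PKS,ProsenRev}, from which we extract the energy current and two-sided bounds. In forward bias we have no solution, and we need none. The energy current of the Heisenberg chain is itself a conserved density \cite{ZNP}, and its own current, a kind of pressure, must be the same at both ends. Doyon \cite{Doyon} used such a pressure to bound ballistic currents between two thermal halves of an infinite system. Here it carries information from one Lindblad bath to the other, with no loss that depends on the length.

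A single spin shows the mechanism. A bath that polarizes the spin along $\bm n$ becomes idle once the spin points along $\bm n$. In a field along $\bm z$, this state is stationary if $\bm n=\bm z$. If $\bm n$ is tilted, the field turns the spin away and the bath never rests. We stress that this does not yet make a diode. In a chain, the neighbors of the spin might balance the torque, and the disturbance created by the bath might fail to reach the far end. Both possibilities must be excluded.

We now introduce the model. For $N\geq3$ and $\hbar=1$, let
\begin{equation}
H=H_0+B\sigma_1^z,\quad H_0=\sum_{j=1}^{N-1}h_j,\quad h_j=1-\bm\sigma_j\cdot\bm\sigma_{j+1}.
\label{H}
\end{equation}
Each $h_j$ is four times a singlet projector. The density matrix obeys the Lindblad master equation (LME)
\begin{equation}
\dot\rho=i[\rho,H]+\sum_{s=L,R}\gamma_s\Big(A_s\rho A_s^\dagger-\tfrac12\{A_s^\dagger A_s,\rho\}\Big).
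\label{LME}
\end{equation}
Here $A_L=|\bm n_L\rangle\langle-\bm n_L|$ acts on site $1$, $A_R=|\bm n_R\rangle\langle-\bm n_R|$ acts on site $N$, and $|\bm n\rangle$ is the spin state along the unit vector $\bm n$. Up to a constant, $H$ belongs to the family of Ref.~\cite{Pereira}. The baths are of the polarizing type used there, but we allow the two contacts to have different rates. Inverting the baths exchanges $\bm n_L$ and $\bm n_R$, and leaves $H$, $\gamma_L$ and $\gamma_R$ untouched. With $\bm w=(\sin\theta,0,\cos\theta)$, the two biases are
\begin{align*}
\text{forward (f):}&\quad \bm n_L=\bm w,\quad \bm n_R=\bm z,\\
\text{reverse (r):}&\quad \bm n_L=\bm z,\quad \bm n_R=\bm w.
\end{align*}

We write $Q_j^{\bm n}=(1-\bm n\cdot\bm\sigma_j)/2$ and $P_j^{\bm n}=1-Q_j^{\bm n}$, and omit the superscript when $\bm n=\bm z$. On observables, the baths act as $D_sX=\gamma_s(A_s^\dagger XA_s-\frac12\{A_s^\dagger A_s,X\})$. For the left bath, with $\bm n=\bm n_L$,
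\begin{align}
D_L\bm\sigma_1&=\gamma_L\big[\bm n-\tfrac12\bm\sigma_1-\tfrac12(\bm n\cdot\bm\sigma_1)\bm n\big],\label{Ds}\\
D_Lh_1&=\gamma_L\big[2Q_1^{\bm n}Q_2^{\bm n}-\tfrac12\{Q_1^{\bm n},h_1\}\big],\label{Dh}
\end{align}
and likewise for the right one. In a steady state, the currents of energy and of $\sigma^z$, counted from left to right, are
\begin{align}
F&=\langle D_LH\rangle=-\langle D_RH\rangle,\nonumber\\
J&=\langle D_L\sigma_1^z\rangle=-\langle D_R\sigma_N^z\rangle.
\label{FJ}
\end{align}
By continuity, they equal the usual bulk currents.

Our results are the following. Fix $0<\theta<\pi$ and $\gamma_R>0$. For $0<\gamma_L<\gamma_R$, choose $B>0$ such that
\begin{equation}
16B^2=\gamma_L(\gamma_R-\gamma_L).
\label{tune}
\end{equation}
First, there are constants $c,C>0$, depending only on $\theta,\gamma_L,\gamma_R$, such that for all $N\geq3$
\begin{equation}
\frac{c}{N^4}\leq F_{\rm r}\leq\frac{C}{N^4},\qquad
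\frac{c}{N^2}\leq J_{\rm r}\leq\frac{C}{N^2}.
\label{reverse}
\end{equation}
Second, there is $\gamma_0(\theta,\gamma_R)>0$ such that, for every $\gamma_L<\gamma_0$ and all $N\geq3$,
\begin{equation}
F_{\rm f}\geq\frac{\gamma_L\sin^8\theta}{400},\qquad
-J_{\rm f}\geq\frac{F_{\rm f}^2}{8\gamma_R}.
\label{forward}
\end{equation}

Before proving these bounds, we check that the steady state is unique (see Ref.~\cite{ProsenU} for related arguments). Take the reverse bias, where $A_L=\sigma_1^+$, and set $H_{\rm eff}=H-\frac i2\sum_s\gamma_sA_s^\dagger A_s$. Projecting the LME on the kernel of a steady state shows that its support is invariant under $\sigma_1^+$ and $H_{\rm eff}$. Applying $\sigma_1^+$ if necessary, we find in the support a nonzero vector with the first spin up. If the first $k<N$ spins of a vector $\psi$ are up, then
\begin{equation*}
\sigma_1^+H_{\rm eff}^k\psi=(-2)^k\sigma_{k+1}^+\psi,
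\end{equation*}
because a down spin reaches site $1$ in $k$ steps only by hopping straight from site $k+1$. Either this vector is nonzero, or spin $k+1$ is already up in $\psi$. By induction, the support contains $|\!\uparrow\cdots\uparrow\rangle$. If there were two steady states, the positive and negative parts of their difference would be stationary and would have orthogonal supports, which is impossible. For the forward bias, the same argument starts from site $N$.

We turn to the forward currents. In this part, $o(1)$ denotes a quantity that tends to zero as $\gamma_L\to0$ at fixed $\gamma_R$, \emph{uniformly in $N$ and $\theta$}. In particular, $B=o(1)$. We repeatedly use the Cauchy--Schwarz inequality: for any projector $E$,
\begin{equation}
|\langle XE\rangle|,\ |\langle EX\rangle|\leq\|X\|\langle E\rangle^{1/2}.
\label{CS}
\end{equation}
Thus $|\langle X\rangle|\leq2\|X\|\langle E\rangle^{1/2}$ whenever $(1-E)X(1-E)=0$.

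The first step is to show that the right end is nearly polarized. Let $\varepsilon=\langle Q_N\rangle$ and write $\langle\bm\sigma_1\rangle=\bm w+\bm\delta$. By Eq.~(\ref{Ds}), the two expressions for $J$ in Eq.~(\ref{FJ}) give
\begin{equation}
-J_{\rm f}=2\gamma_R\varepsilon=\frac{\gamma_L}{2}\,\bm\delta\cdot(\bm z+\bm w\cos\theta).
\label{balance}
\end{equation}
Hence $\varepsilon\leq\gamma_L/\gamma_R=o(1)$. Since $P_N(D_RX)P_N=0$ for every $X$, it follows that
\begin{equation}
\langle D_RX\rangle=o(1)\,\|X\|.
\label{idle}
\end{equation}
Now consider $Y=i[h_{N-1},Q_N]$, whose stationarity reads
\begin{equation*}
\langle i[h_{N-1},Y]\rangle+\langle i[h_{N-2},Y]\rangle+\langle D_RY\rangle=0.
\end{equation*}
The last term is $o(1)$. So is the second, because $P_NYP_N=0$ and $h_{N-2}$ commutes with $P_N$. The first equals $8\langle Q_{N-1}-Q_N\rangle$, since $1-h_{N-1}/2$ exchanges the last two spins. Therefore $\langle Q_{N-1}\rangle=o(1)$, and
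\begin{equation}
\langle h_{N-1}\rangle\leq4\langle Q_{N-1}+Q_N\rangle=o(1).
\label{cold}
\end{equation}

The second step transfers this information to the left end. Let $F_j=i[h_j,h_{j+1}]$, $1\leq j\leq N-2$, be the bulk energy current operators. From $h_j^2=4h_j$ and $h_jh_{j\pm1}h_j=4h_j$ we get $i[h_j+h_{j+1},F_j]=8(h_j-h_{j+1})$. Define
\begin{equation*}
\Pi_j=8h_j+r_j,\qquad r_j=-[h_{j-1},[h_j,h_{j+1}]],
\end{equation*}
with $r_1=r_{N-1}=0$. We have $i[h_{j-1},F_j]=r_j$ and, as $h_j$ commutes with $h_{j+2}$, also $i[h_{j+2},F_j]=-r_{j+1}$. Altogether,
\begin{equation}
i[H_0,F_j]=\Pi_j-\Pi_{j+1}.
\label{pressure}
\end{equation}
The operator $\Pi_j$ is the pressure mentioned above.

In the stationarity condition for $F_j$, only two terms are added to Eq.~(\ref{pressure}), whatever the length of the chain. For $j=1$ we have $D_LF_1+iB[\sigma_1^z,F_1]$, whose norm is $o(1)$. For $j=N-2$ we have $D_RF_{N-2}$, which is controlled by Eq.~(\ref{idle}). Consequently, uniformly in $j$,
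\begin{equation*}
\langle\Pi_j\rangle=\langle\Pi_{N-1}\rangle+o(1)=8\langle h_{N-1}\rangle+o(1)=o(1).
\end{equation*}
For $j=1$ this says that $\langle h_1\rangle=o(1)$. For $j>1$, Eq.~(\ref{CS}) bounds $|\langle r_j\rangle|$ by a numerical constant times $\langle h_{j-1}\rangle^{1/2}$. By induction, for each fixed $k$,
\begin{equation}
\langle h_j\rangle=o(1)\quad\text{for all } j\leq\min(k,N-1).
\label{ferro}
\end{equation}
In words, the spins near the left end are aligned with one another, although we do not know in which direction.

The third step bounds the energy current in terms of $p=\langle Q_1^{\bm w}\rangle$. From Eqs.~(\ref{Dh}), (\ref{FJ}), (\ref{CS}) and (\ref{ferro}), together with $B=o(1)$,
\begin{equation}
F_{\rm f}/\gamma_L=2\langle Q_1^{\bm w}Q_2^{\bm w}\rangle+o(1).
\label{FQQ}
\end{equation}
Fix $k\geq2$. By Eqs.~(\ref{CS}) and (\ref{ferro}), exchanging two neighbors among the first $\min(k,N)$ spins changes the mean of any $X$ by $o(1)\|X\|$. If $N\geq k$, then $\langle Q_i^{\bm w}\rangle=p+o(1)$ and $\langle Q_i^{\bm w}Q_j^{\bm w}\rangle=\langle Q_1^{\bm w}Q_2^{\bm w}\rangle+o(1)$ for distinct $i,j\leq k$. The variance of $\sum_{i\leq k}Q_i^{\bm w}$ is nonnegative, and so
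\begin{equation*}
\langle Q_1^{\bm w}Q_2^{\bm w}\rangle\geq p^2-\frac{p(1-p)}{k-1}-o(1).
\end{equation*}
If $N<k$, the exchanges give $\langle Q_j\rangle=\varepsilon+o(1)=o(1)$ for every $j$. The first two spins are then in the product state $|\!\uparrow\uparrow\rangle$ up to $o(1)$, so that $\langle Q_1^{\bm w}Q_2^{\bm w}\rangle=p^2+o(1)$. Since $k$ is arbitrary, Eq.~(\ref{FQQ}) yields
\begin{equation}
F_{\rm f}/\gamma_L\geq2p^2-o(1).
\label{Fp}
\end{equation}

The last step shows that $p$ cannot be small, because the right bath is unable to balance the torque of the field. The total spin commutes with $H_0$, and its stationarity reads
\begin{equation*}
2B\,\bm z\times\langle\bm\sigma_1\rangle+\langle D_L\bm\sigma_1\rangle+\langle D_R\bm\sigma_N\rangle=0.
\end{equation*}
Let $\perp$ denote the part orthogonal to $\bm z$. We have $|\langle D_L\bm\sigma_1\rangle|\leq2\gamma_L$ and $\langle D_R\bm\sigma_N^\perp\rangle=-\gamma_R\langle\bm\sigma_N^\perp\rangle/2$. Moreover, $|\langle\bm\sigma_N^\perp\rangle|^2\leq1-(1-2\varepsilon)^2\leq4\varepsilon$. Hence
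\begin{equation*}
2B\,|\langle\bm\sigma_1^\perp\rangle|\leq\gamma_R\sqrt\varepsilon+2\gamma_L.
\end{equation*}
By Eq.~(\ref{tune}), $4B/\sqrt{\gamma_L\gamma_R}=1+o(1)$. Squaring and using Eq.~(\ref{balance}), we obtain
\begin{equation*}
|\langle\bm\sigma_1^\perp\rangle|^2\leq\bm\delta\cdot(\bm z+\bm w\cos\theta)+o(1).
\end{equation*}
The left-hand side is at least $\sin^2\theta+2\delta_x\sin\theta$. Thus $\sin^2\theta\leq\bm\delta\cdot\bm v+o(1)$, where $\bm v=\bm z+\bm w\cos\theta-2\bm x\sin\theta$ satisfies
\begin{equation*}
|\bm v|^2=\tfrac{25}{4}-(\cos\theta+\tfrac12)^2(5-4\cos\theta)\leq\tfrac{25}{4}.
\end{equation*}
Finally, $|\bm w+\bm\delta|\leq1$ implies $|\bm\delta|^2\leq-2\bm w\cdot\bm\delta=4p$. We conclude that $p\geq\sin^4\theta/25-o(1)$, and Eq.~(\ref{Fp}) becomes
\begin{equation}
\frac{F_{\rm f}}{\gamma_L}\geq\frac{2\sin^8\theta}{625}-o(1).
\label{Ffinal}
\end{equation}
As $2/625>1/400$, this proves the first bound in Eq.~(\ref{forward}). For the second, we evaluate the energy current at the right end:
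\begin{equation*}
F_{\rm f}=\gamma_R\big\langle\tfrac12\{Q_N,h_{N-1}\}-2Q_{N-1}Q_N\big\rangle\leq4\gamma_R\sqrt\varepsilon.
\end{equation*}
Together with $-J_{\rm f}=2\gamma_R\varepsilon$, this completes the proof of Eq.~(\ref{forward}).

We now invert the baths. The matrix product solution is due to Prosen \cite{Prosen11} and, for twisted baths, to Karevski, Popkov and Sch\"utz \cite{KPS}. Its extension to boundary fields and asymmetric ends is described in Refs.~\cite{LK,ProsenRev}. We verify it here in the form we need, arranging the calculation as in the hidden time-reversal approach \cite{Yao}. Define complex numbers $a$ and $d$ by
\begin{equation}
\frac1a=-\frac{i\gamma_R}{4},\qquad\frac1d=B+\frac{i\gamma_L}{4}.
\label{ad}
\end{equation}
Condition (\ref{tune}) is equivalent to $\gamma_L|d|^2=\gamma_R|a|^2$, and it gives
\begin{equation}
a=\frac{4i}{\gamma_R},\quad d=\beta-\frac{4i}{\gamma_R},\quad\beta=\frac{16B}{\gamma_L\gamma_R}.
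\label{beta}
\end{equation}
On an auxiliary space with basis $|k\rangle$, $k\geq0$, let $K|k\rangle=k|k\rangle$ and
\begin{align*}
S^+|k\rangle&=(k+1)|k+1\rangle,\\
S^-|k+1\rangle&=-(a-d+k)|k\rangle,\qquad S^-|0\rangle=0.
\end{align*}
With $S^z=K+(a-d)/2$, these operators obey the angular momentum commutation rules. We set
\begin{equation*}
L_j=\frac{a+d}{2}+\bm\sigma_j\cdot\bm S=\begin{pmatrix}a+K&S^-\\ S^+&d-K\end{pmatrix}_{\!j}
\end{equation*}
and
\begin{equation}
\Omega_N=\langle0|L_1\cdots L_N|V\rangle,\qquad|V\rangle=\sum_{k\geq0}\zeta^k|k\rangle,
\end{equation}
where $\zeta=\cot(\theta/2)$. Only the terms with $k\leq N$ contribute.

The part of $L_jL_{j+1}$ that is odd under the exchange of the two spins is $\frac i2(\bm\sigma_j\times\bm\sigma_{j+1})\cdot\bm S$. Since $[h_j,\bm\sigma_j\times\bm\sigma_{j+1}]=4i(\bm\sigma_j-\bm\sigma_{j+1})$, we have $[h_j,L_jL_{j+1}]=2(L_{j+1}-L_j)$. Summing over $j$,
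\begin{equation}
[H_0,\Omega_N]=2\Omega'-2\Omega'',
\label{tele}
\end{equation}
where $\Omega'=1\otimes\Omega_{N-1}$ and $\Omega''=\Omega_{N-1}\otimes1$.

At the left end, $\langle0|S^+=0$ gives
\begin{equation}
\Omega_N=(aP+dQ)\otimes\Omega_{N-1}+\sigma^+\otimes\Xi_{N-1},
\label{left}
\end{equation}
with $\Xi_n=\langle0|S^-L_1\cdots L_n|V\rangle$. At the right end, we use $S^+|V\rangle=\zeta^{-1}K|V\rangle$ and $S^-|V\rangle=-\zeta(a-d+K)|V\rangle$. They show that the spin matrix $L_N|V\rangle$ has the right eigenvector $(\zeta,1)^T\propto|\bm w\rangle$ with value $d|V\rangle$, and the left eigenvector $(1,-\zeta)\propto\langle-\bm w|$ with value $a|V\rangle$. Thus the decomposition (\ref{left}) also holds at site $N$, in the basis $|\pm\bm w\rangle$ and with $a\leftrightarrow d$. It follows that
\begin{align*}
A_L\Omega_N&=\tfrac da\,\Omega_NA_L,&\Omega'&=\tfrac1dQ_1\Omega_N+\tfrac1a\Omega_NP_1,\\
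A_R\Omega_N&=\tfrac ad\,\Omega_NA_R,&\Omega''&=\tfrac1aQ_N^{\bm w}\Omega_N+\tfrac1d\Omega_NP_N^{\bm w}.
\end{align*}
By Eq.~(\ref{ad}), $H_{\rm eff}=H_0+B-\frac2dQ_1+\frac2aQ_N^{\bm w}$, so that Eq.~(\ref{tele}) becomes
\begin{equation*}
H_{\rm eff}\Omega_N=\Omega_N\big(H_0+B+\tfrac2aP_1-\tfrac2dP_N^{\bm w}\big).
\end{equation*}
For $\rho=\Omega_N\Omega_N^\dagger$, the right-hand side of the LME is therefore $\Omega_NM\Omega_N^\dagger$, with
\begin{equation*}
M=\big(\gamma_L|d/a|^2-\gamma_R\big)P_1+\big(\gamma_R|a/d|^2-\gamma_L\big)P_N^{\bm w}.
\end{equation*}
This vanishes by Eq.~(\ref{tune}). The steady state is then $\Omega_N\Omega_N^\dagger/Z_N$, where $Z_N={\rm tr}\,\Omega_N\Omega_N^\dagger$.

To compute the currents, we use Eqs.~(\ref{Ds})--(\ref{FJ}) in the form $J_{\rm r}=2\gamma_L\langle Q_1\rangle$ and
\begin{equation*}
F_{\rm r}=\gamma_L\big\langle4Q_1Q_2-2(1-B)Q_1+\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+\big\rangle.
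\end{equation*}
Equation (\ref{left}) gives
\begin{gather*}
Z_N\langle Q_1\rangle=|d|^2Z_{N-1},\qquad Z_N\langle Q_1Q_2\rangle=|d|^4Z_{N-2},\\
G\equiv{\rm tr}\,\Xi_{N-2}\Xi_{N-2}^\dagger=Z_{N-1}-(|a|^2+|d|^2)Z_{N-2}.
\end{gather*}
From the definition of $\Xi_n$ we also have
\begin{equation*}
(Q\otimes1)\Xi_{N-1}=(d-1)Q\otimes\Xi_{N-2}-(a-d)\sigma^-\otimes\Omega_{N-2}.
\end{equation*}
Consequently,
\begin{align*}
Z_N\langle\sigma_1^+\sigma_2^-\rangle&={\rm tr}\big[(\sigma_2^+\Omega_N)^\dagger\sigma_1^+\Omega_N\big]\\
&=d\big[(\bar d-1)G-(\bar a-\bar d)aZ_{N-2}\big].
\end{align*}
In $Z_NF_{\rm r}/\gamma_L$, the coefficient of $Z_{N-1}$ is $2B|d|^2-2\,{\rm Re}\,d$, which is zero by Eq.~(\ref{ad}). This cancellation is the reason why energy is blocked better than spin. The coefficient of $Z_{N-2}$ is $2|d|^2[|d|^2-|a|^2+{\rm Re}(a+d)]$. With Eq.~(\ref{beta}), we arrive at
\begin{equation}
J_{\rm r}=\frac{32}{\gamma_R}\frac{Z_{N-1}}{Z_N},\qquad
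F_{\rm r}=\frac{32}{\gamma_R}\,\beta(1+\beta)\frac{Z_{N-2}}{Z_N}.
\label{exact}
\end{equation}

It remains to show that $Z_{n+1}/Z_n$ is of order $n^2$. This growth is familiar from the asymptotic analyses of Refs.~\cite{Prosen11,PKS}. We give an elementary proof that covers our parameters. Expand $\Omega_n$ in tensor products of $P,Q,\sigma^+,\sigma^-$, which are orthonormal for the trace inner product. Each product fixes a path $0=k_0,k_1,\ldots,k_n$ on the nonnegative integers, with steps $0,\pm1$. Hence $Z_n$ is the sum over such paths of the weights $W=\prod_{i=0}^{n-1}t(k_i,k_{i+1})$, where
\begin{gather*}
t(k,k)=|a+k|^2+|d-k|^2,\\
t(k,k+1)=\zeta^2|a-d+k|^2,\qquad t(k,k-1)=k^2/\zeta^{2}.
\end{gather*}
The numbers $a$, $d$ and $a-d$ are not real, and $0<\zeta<\infty$. So there are $c_1,c_2>0$ such that every allowed step satisfies
\begin{equation*}
c_1(k+1)^2\leq t(k,k')\leq c_2(k+1)^2.
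\end{equation*}
Appending one step to a path gives $Z_{n+1}\leq3c_2(n+1)^2Z_n$.

For the lower bound, take $n\geq1$ and insert a horizontal step at one of the vertices $k_0,\ldots,k_{n-1}$. Each path with $n+1$ steps arises in at most $n+1$ ways. By the inequality of arithmetic and geometric means,
\begin{equation*}
Z_{n+1}\geq\sum_{\rm paths}\frac{W}{n+1}\sum_{i=0}^{n-1}t(k_i,k_i)
\geq\frac{c_1}{2c_2}\sum_{\rm paths}W^{1+1/n}.
\end{equation*}
There are at most $3^n$ paths, so by convexity the last sum is at least $Z_n^{1+1/n}/3$. The path that always climbs shows that $Z_n\geq c_1^n(n!)^2\geq(c_1n^2/e^2)^n$. Therefore
\begin{equation}
\frac{c_1^2}{6e^2c_2}\,n^2\leq\frac{Z_{n+1}}{Z_n}\leq3c_2(n+1)^2.
\end{equation}
Since $\beta>0$, inserting this in Eq.~(\ref{exact}) proves Eq.~(\ref{reverse}).

Let us read off the consequences. Equations (\ref{Ds})--(\ref{FJ}) bound the forward currents from above by constants. Thus, for any fixed $\gamma_L<\gamma_0$, the rectification factors $F_{\rm f}/F_{\rm r}$ and $-J_{\rm f}/J_{\rm r}$ lie between positive multiples of $N^4$ and of $N^2$, respectively. The error in Eq.~(\ref{Ffinal}) is uniform in $\theta$, so one device works for all angles in a given closed subinterval of $(0,\pi)$. For every $N\geq3$, inverting the baths reverses the spin current, while the energy current stays strictly positive. The energy therefore keeps its direction, as in the one-way street of Ref.~\cite{Pereira}, but its magnitude changes by an unbounded factor. There is no conflict with the second law, since the energy exchanged with these baths includes work \cite{Barra}.

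We close with some remarks.

The sign of the exchange is immaterial. Both jump operators are real matrices, so complex conjugation of the LME replaces $H$ by $-H$. This reverses $F$ and preserves $J$, and the antiferromagnetic chain is a diode as well.

The derivation of Eq.~(\ref{exact}) also holds for the negative root of Eq.~(\ref{tune}). At $\beta=-1$, that is, for
\begin{equation*}
\gamma_L=\frac{16\gamma_R}{16+\gamma_R^2},\qquad B=-\frac{\gamma_R^2}{16+\gamma_R^2},
\end{equation*}
the reverse energy current is exactly zero for all $N$ and $\theta$. Our weak-contact argument does not cover these parameters, and we make no claim about their forward current.

Landi and Karevski \cite{LK} studied the Heisenberg chain with each boundary field collinear with the local bath. They found ballistic spin transport for rates below a scale of order $1/N$, and an $N^{-2}$ decay above it. Here the misalignment between field and bath keeps the transport ballistic at fixed rates. Compared with the segmented chain of Ref.~\cite{Bala}, our reverse currents decay more slowly than the exponential law reported there, and we do not settle that law. On the other hand, our forward currents stay finite, and both behaviors are proved.

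The proof requires fully polarized baths and a sufficiently weak left contact, and we have not estimated $\gamma_0$. The exact relation (\ref{tune}) is needed only in reverse bias: the forward argument uses it only through $16B^2/\gamma_L\gamma_R\to1$. Whether the reverse currents still vanish for large $N$ away from this relation is left open.

\end{document}
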